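\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cay}{\mathfrak{C}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\noindent{\sl Proof:}}{\hfill$\square$\medskip}

\begin{document}

\title{The essential dimension of groups of type $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
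\subjclass{20G15 (11E72 17A30 17C40)}

\begin{abstract}
A simply connected group of type $E_6$ is known to have essential dimension at
least 4. We find the exact value for every such group of inner type whose Tits
algebra is not split. It is 30, 165, or 651, according as that algebra has index
3, 9, or 27. We also determine the essential 2-dimension and 3-dimension of
every simple group of type $E_6$ or $E_7$, split or not, and show that Brown
algebras have essential 2-dimension 10.
\end{abstract}

\maketitle

The essential dimension $\ed(G)$ of an algebraic group $G$ is the number of
parameters needed to write down an arbitrary $G$-torsor. The essential
$p$-dimension $\ed_p(G)$ is the number needed if one may first make a field
extension of degree prime to $p$. In \cite[\S 2]{G}, Garibaldi used Brown
algebras to construct a cohomological invariant of degree 4. It shows that
$\ed_3(G) \ge 4$ for every simply connected group $G$ of type $E_6$, a bound also
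found by Reichstein and Youssin \cite{RY}. For the split group this bound on
$\ed_3$ is sharp, and the best published bounds on $\ed$ itself are 4 and 8
\cite{Mac}. Gu, Ofek, and Yu \cite{GOY} have recently finished the computation of
$\ed_p$ for all \emph{split} simple groups.

Essential dimension does not change when a group is twisted by one of its own
torsors. So the split case takes care of all groups of type $G_2$, $F_4$, and
$E_8$, of the adjoint groups of inner type, and of the simply connected groups of
inner type with trivial Tits algebras. It does not determine the answer for
groups of type $^2E_6$, nor for simply connected groups of type $E_6$ or $E_7$
with a nontrivial Tits algebra. These are the groups that we treat here. For a
simply connected group whose Tits algebra has index $n$, the values are as
follows.
\[
\begin{array}{c|c|c|c|c}
\text{type} & n & \ed_2 & \ed_3 & \ed \\ \hline
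{}^1E_6 & 1 & 3 & 4 & \\
{}^1E_6 & 3 & 3 & 30 & 30 \\
{}^1E_6 & 9 & 3 & 165 & 165 \\
{}^1E_6 & 27 & 3 & 651 & 651 \\ \hline
{}^2E_6 & 1,\ 3,\ 9,\ 27 & 10 & 4,\ 30,\ 165,\ 651 & \\ \hline
E_7 & 1 & 11 & 3 & 11 \\
E_7 & 2,\ 4,\ 8 & 43,\ 59,\ 91 & 3 &
\end{array}
\]
The two rows of inner type with $n = 1$ are taken from \cite[\S 1]{GOY}. We know
of no group of type $E_6$ whose essential dimension had been determined before.

Our lower bounds come from the theorem of Karpenko and Merkurjev on central
subgroups \cite{KM} and from a theorem of Ofek on centralizers, combined as in
\cite{GOY}. For $n = 9$ and $n = 27$, the argument is the one that Brosnan,
Reichstein, and Vistoli used for spin groups \cite{BRV1}. The upper bounds 30 and
10 need some structure theory. In Section \ref{innersec} we show that a group of
type $^1E_6$ with $n = 3$ always contains a subgroup of type
$A_2 \times A_2 \times A_2$, and that its torsors all come from an extension of
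that subgroup by $\Z/2$. In Section \ref{brownsec} we show that, up to extensions
of odd degree, every Brown algebra comes from a 14-dimensional subgroup of the
automorphism group. This continues the reduction to type $D_4$ in
\cite[\S 8]{G}. Type $E_7$ is treated in Section \ref{e7sec}.

We have not been able to fill the blanks in the last column of the table. In
particular, we do not determine the essential dimension of the split group of
type $E_6$.

\subsection*{Notational conventions}
We work over a base field $k$ of characteristic $\ne 2, 3$, with separable closure
$k_s$ and algebraic closure $\kb$. The letter $F$ denotes a field extension of
$k$, and $p$ is 2 or 3. A field is \emph{$p$-closed} if each of its finite
extensions has degree a power of $p$. Such a field is infinite. Every field has
a $p$-closed algebraic extension whose finite subextensions have degree prime to
$p$, and we call this a \emph{$p$-closure}. ``Simple'' means absolutely almost
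simple.

Stabilizers are always taken in the sense of schemes. We say that a
representation $U$ of $G$ has \emph{generic stabilizer} $S$ if the stabilizer of
every point of some dense open subset of $U(\kb)$ is conjugate to $S$. If $S = 1$,
then $U$ is \emph{generically free}. Note that if $G$ has generic stabilizer $S$
in $U_1$, and $S$ has generic stabilizer $S'$ in $U_2$, then $G$ has generic
stabilizer $S'$ in $U_1 \oplus U_2$.

By \emph{the} Tits algebra of a group of type $E_6$ or $E_7$ we mean the one
attached to an irreducible representation of dimension 27 or 56 respectively, see
\cite[\S 27]{KMRT}. For type $^2E_6$ it is an algebra over the quadratic extension
which makes the group inner. Its index divides 27 for type $E_6$ and divides 8
for type $E_7$.

\section{Background on essential dimension}

A good introduction to the subject is \cite{Mer}. We collect here what we use.

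\begin{defn}
Let $G$ be a smooth affine $k$-group and let $\gamma \in H^1(F,G)$. Then
$\ed(\gamma)$ is the least transcendence degree over $k$ of a subfield of $F$ to
which $\gamma$ descends. We write $\ed(G)$ for the supremum of $\ed(\gamma)$ over
all $F$ and $\gamma$, and $\ed_p(G)$ for the supremum over all $p$-closed $F$ and
all $\gamma$.
\end{defn}

This definition of $\ed_p$ agrees with the usual one \cite[\S 2]{LMMR}. Clearly
$\ed_p(G) \le \ed(G)$.

\begin{para} \label{facts}
The following facts are standard, see \cite{Mer} and \cite[\S\S 2, 3]{LMMR}.
\begin{enumerate}
\item Extending the base field does not increase $\ed_p(G)$. Replacing the base
field by a $p$-closure does not change it, and neither does an isogeny of degree
prime to $p$.
\item If $U$ is a generically free representation of $G$, then
$\ed(G) \le \dim U - \dim G$.
\item Let $H$ be a subgroup of $G$. If $H^1(F,H) \to H^1(F,G)$ is surjective for
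all $F$, then $\ed(G) \le \ed(H)$. If it is surjective for all $p$-closed $F$,
then $\ed_p(G) \le \ed_p(H)$.
\item Let $G$ be simply connected with center $Z$, and suppose that two classes
in $H^1(k, G/Z)$ have the same image in $H^2(k,Z)$. Then the two corresponding
twists of $G$ have the same $\ed$ and the same $\ed_p$.
\end{enumerate}
For (4), observe that each of the two groups is the twist of the other by one of
its own torsors. So their functors $H^1$ are isomorphic \cite[I.5.3]{Se}.
\end{para}

\subsection*{Lower bounds}
Let $C$ be a smooth affine $k$-group and let $D \cong \mu_p^r$ be a central
subgroup. For a character $\chi$ of $D$, let $d(\chi)$ be the greatest common
divisor of the dimensions of those representations of $C$ over $k$ on which $D$
acts by $\chi$. By \cite[Thm.~4.4, Rem.~4.5]{KM}, $d(\chi)$ is the index of the
Brauer class that $\chi$ attaches to a generic $C/D$-torsor. Set
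\[
R(C,D) := \min \bigl( d(\chi_1) + \cdots + d(\chi_r) \bigr),
\]
where the minimum is over all bases $\chi_1, \ldots, \chi_r$ of the character
group of $D$. A torsor is called \emph{anisotropic} if the twist of the group by
that torsor contains no nontrivial split torus.

\begin{thm} \label{lower}
\begin{enumerate}
\item {\rm \cite[Thm.~6.2]{Mer}} For $C$ and $D$ as above,
$\ed_p(C) \ge R(C,D) - \dim C$.
\item {\rm (Ofek, see \cite[Prop.~4.1]{GOY})} Let $D \cong \mu_p^r$ be a subgroup
of a smooth affine $k$-group $G$, and let $C$ be its centralizer. If $C$ has an
anisotropic torsor over some $p$-closed extension of $k$, then
\[
\ed_p(G) \ge R(C,D) - \dim C.
\]
\end{enumerate}
\end{thm}

Tits algebras enter through the next lemma.

\begin{lem} \label{tits}
Let $C_0$ be a split semisimple group and let $Z$ be a central subgroup. Let $C$
be the twist of $C_0$ by a class in $H^1(k, C_0/Z)$ with image $t \in H^2(k,Z)$.
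Suppose that $Z$ acts by a character $\chi$ on a representation $U$ of $C$ over
$k$. Then the multiplicity of every weight of $U \otimes_k k_s$ is divisible by
the index of $\chi_*(t)$.
\end{lem}

\begin{pf}
We may assume that $U$ is irreducible. The group $C$ is of inner type, so by
\cite[Thm.~7.2]{Ti}, $U \otimes_k k_s$ is a sum of $m$ copies of one irreducible
representation, where $m$ is the index of the Tits algebra of that
representation. Up to sign, the class of that algebra is $\chi_*(t)$
\cite[\S 4]{Ti}.
\end{pf}

\subsection*{Upper bounds}
We reduce structure groups by a familiar method, cf.~\cite[\S 9]{G2}.

\begin{lem} \label{reduce}
Let $U$ be a representation of a smooth affine $k$-group $G$, and let $G_1$ be a
normal subgroup of $G$. Let $Y$ be a $k$-subgroup of $G_1$ of order $2$ or $3$.
Suppose that $G_1$ has a generic stabilizer in $U$ which is semisimple with center
$Y_{\kb}$. Then $H^1(F, N_G(Y)) \to H^1(F,G)$ is surjective for every infinite $F$.
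\end{lem}

\begin{pf}
Consider the points of $U(\kb)$ whose stabilizer in $G_1$ is semisimple with
center $G(\kb)$-conjugate to $Y$. The interior $U^\circ$ of this set is dense, is
stable under $G$, and is defined over $k$. Twist by a cocycle representing
$\gamma \in H^1(F,G)$. The twist of $U$ is a vector space over $F$, so the twist of
$U^\circ$ has an $F$-point $u$. The center of the stabilizer of $u$ in the twist
of $G_1$ is defined over $F$ and is geometrically conjugate to $Y$. Thus the twist
of $G/N_G(Y)$ has an $F$-point, and $\gamma$ comes from $N_G(Y)$
\cite[I.5.4, Prop.~37]{Se}.
\end{pf}

\section{Albert algebras and groups of type $^1E_6$} \label{innersec}

Let $J^d$ be the split Albert algebra and let $G_0 := \Inv(J^d)$ be the group of
isometries of its norm. This is the split simply connected group of type $E_6$.
We write $Z \cong \mu_3$ for its center. We will use two descriptions of $J^d$,
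for which see \cite[Ch.~IX]{KMRT} and \cite{SV}.

First, $J^d$ consists of the $3$-by-$3$ hermitian matrices over the split Cayley
algebra. So it is the sum of the diagonal and of three copies
$\Cay_0, \Cay_1, \Cay_2$ of the Cayley algebra. The automorphisms of $J^d$ which
fix the diagonal pointwise form the split group $\Spin_8$. The $\Cay_i$ are its
three 8-dimensional representations.

Second, by the first Tits construction there are 3-dimensional vector spaces
$V_1, V_2, V_3$ with volume forms such that
\[
J^d \cong \Hom(V_1,V_2) \oplus \Hom(V_2,V_3) \oplus \Hom(V_3,V_1),
\]
and the norm of $(x,y,z)$ is $\det x + \det y + \det z - \mathrm{tr}(zyx)$. This
exhibits a subgroup
\[
H_0 := \bigl( \SL(V_1) \times \SL(V_2) \times \SL(V_3) \bigr) / \mu_3
\]
of $G_0$ of dimension 24, where $\mu_3$ is embedded diagonally. The group $Z$
consists of the classes of the elements $(1, \omega, \omega^2)$ for
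$\omega \in \mu_3$. The centralizer in $G_0$ of the center of $\SL(V_1)$ is $H_0$.
Indeed, it has the same roots as $H_0$, and it is connected because $G_0$ is
simply connected.

\begin{lem} \label{stab}
The generic stabilizer of $G_0$ in $(J^d)^{\oplus 3}$ is $\SL(V_1)$. For $n \ge 4$,
$(J^d)^{\oplus n}$ is generically free.
\end{lem}

\begin{pf}
We work over $\kb$ and add one summand at a time. An element of nonzero norm is
conjugate to a multiple of 1, and its stabilizer is conjugate to $\Aut(J^d)$.
Under $\Aut(J^d)$, a general element is conjugate to a diagonal matrix with
distinct entries, whose stabilizer is $\Spin_8$.

Let $(a,b,c)$ be a general element of $\Cay_0 \oplus \Cay_1 \oplus \Cay_2$. The
stabilizer of $a$ in $\Spin_8$ is $\Spin_7$. The stabilizer of $b$ in $\Spin_7$ is
$G_2$, and the stabilizer of $c$ in $G_2$ is $\SL_3$. This $\SL_3$ is the subgroup
of $\Spin_8$, hence of $G_0$, belonging to a root subsystem of type $A_2$. All such
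subsystems of $E_6$ are conjugate, which proves the first statement. The second
follows because $\SL(V_1)$ acts freely on the invertible elements of
$\Hom(V_1,V_2)$.
\end{pf}

\begin{lem} \label{orbits}
If a weight of $E_6$ is not in the root lattice, then the size of its orbit under
the Weyl group is divisible by $27$.
\end{lem}

\begin{pf}
We may assume that the weight is dominant. Its stabilizer is then the Weyl group
of a subdiagram of the Dynkin diagram. The full Weyl group has order
$2^7 \cdot 3^4 \cdot 5$, so we must show that the order of the stabilizer is not
divisible by 9. If it is, then the subdiagram contains $A_2 \times A_2$, which in
Bourbaki's numbering consists of the vertices 1, 3, 5, 6. The weight is then an
integral combination of the fundamental weights $\omega_2$ and $\omega_4$, and both
of these are in the root lattice.
\end{pf}

For the rest of this section, $G$ is a simply connected group of type $^1E_6$ over
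$k$ whose Tits algebra has index $n$. By \cite{Ti}, it has a representation $U$
over $k$ which becomes $(J^d)^{\oplus n}$ over $k_s$.

\begin{thm} \label{big}
If $n$ is $9$ or $27$, then $\ed(G) = \ed_3(G) = 27n - 78$.
\end{thm}

\begin{pf}
The representation $U$ is generically free by Lemma \ref{stab}, so
$\ed(G) \le 27n - 78$. By Lemmas \ref{tits} and \ref{orbits}, $d(\chi)$ is
divisible by $27n$ for both nontrivial characters $\chi$ of $Z$. Theorem
\ref{lower}(1) gives $\ed_3(G) \ge 27n - 78$.
\end{pf}

\subsection*{Tits algebras of index 3}
When $n = 3$ the representation $U$ is not generically free, and the number
$27n - 78 = 3$ is far from the truth. The generic stabilizer gives us a subgroup
to work with instead.

\begin{prop} \label{A2cubed}
Suppose that $n = 3$. Then $G$ has a $k$-subgroup $N$ such that
\begin{enumerate}
\item the identity component of $N$ is conjugate to $H_0$ over $\kb$;
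\item $H^1(F,N) \to H^1(F,G)$ is surjective for every $F$; and
\item $N$ has a generically free representation of dimension $54$ over $k$.
\end{enumerate}
\end{prop}

\begin{pf}
The field $k$ is infinite, since it has a nontrivial Brauer class. So by Lemma
\ref{stab}, there is a point of $U(k)$ whose stabilizer is conjugate over $\kb$ to
$\SL(V_1)$. Let $Y$ be the center of this stabilizer and set $N := N_G(Y)$. The
centralizer of $Y$ is geometrically conjugate to $H_0$ and has index at most 2 in
$N$. This gives (1), and (2) is Lemma \ref{reduce}.

For (3), we take the $N$-stable complement $U'$ to the fixed space of $Y$ in $U$.
Over $\kb$ we may assume that $Y$ is the center of $\SL(V_1)$. Then
\[
U' = \Hom(V_1,V_2)^{\oplus 3} \oplus \Hom(V_3,V_1)^{\oplus 3},
\]
which has dimension 54. Consider a point $(x_1,x_2,x_3;z_1,z_2,z_3)$ such that
$x_1$ and $z_1$ are invertible, $\det x_1 \ne \det z_1$, and $x_1^{-1}x_2$ and
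$x_1^{-1}x_3$ generate the algebra $\mathrm{End}(V_1)$. Such points form a dense
open set.

An element of $N(\kb)$ outside of $H_0$ inverts $Y$, so it interchanges the
eigenspaces $\Hom(V_1,V_2)$ and $\Hom(V_3,V_1)$ of $Y$ in $J^d$. If it fixed our
point, it would send $x_1$ to $z_1$. This is impossible, because these two
elements of $J^d$ have different norms. So the stabilizer lies in $H_0$.

Suppose that $(g_1,g_2,g_3)$ fixes the point, where the $g_i$ have entries in an
arbitrary $\kb$-algebra. Then $g_1$ commutes with $x_1^{-1}x_2$ and $x_1^{-1}x_3$,
so it is a scalar. From $g_2x_1 = x_1g_1$ and $g_1z_1 = z_1g_3$ we get
$g_1 = g_2 = g_3$. Thus the stabilizer is trivial.
\end{pf}

\begin{thm} \label{thirty}
If $n = 3$, then $\ed(G) = \ed_3(G) = 30$.
\end{thm}

\begin{pf}
The proposition gives $\ed(G) \le \ed(N) \le 54 - 24 = 30$.

For the lower bound, consider the homomorphism $\SL_3 \to H_0$ given by
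$g \mapsto (1, g, (g^t)^{-1})$. It maps the center of $\SL_3$ isomorphically onto
$Z$, so it induces a map $\PGL_3 \to H_0/Z$. Twist $G_0$ by the image under this
map of a division algebra $A$ of degree 3. The class in $H^2(k,Z)$ of this twist is
the Brauer class of $A$. So by \ref{facts}(4), for a suitable $A$ we may assume that
$G$ is this twist. Then $G$ contains the corresponding twist $H$ of $H_0$. The
center $D$ of $H$ is $\mu_3^3/\mu_3 \cong \mu_3^2$, and its centralizer in $G$ is $H$.

The characters of $D$ are the triples $\chi = (i,j,l)$ in $(\Z/3)^3$ with
$i + j + l = 0$. A weight of $\SL_3$ which is nontrivial on the center has an orbit
of size 3 or 6 under the Weyl group. So $d(\chi)$ is divisible by 27 if
$\chi = \pm(1,1,1)$. Every other nontrivial $\chi$ is a permutation of $(0,1,-1)$.
For such a $\chi$, the relevant orbits have size divisible by 9. Also $\chi$ is
nontrivial on $Z$, since $j \ne l$, so the multiplicities are divisible by 3 by
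Lemma \ref{tits}. Thus 27 divides $d(\chi)$ for every nontrivial $\chi$, and
$R(H,D) \ge 54$.

Finally, let $F$ be a 3-closure of the rational function field $\kb(s,t)$. Over $F$
the group $H$ is split, and it contains a diagonal copy of $\PGL_3$. The symbol
algebra $(s,t)$ of degree 3 is a division algebra over $F$, so it gives an
anisotropic $H$-torsor. By Theorem \ref{lower}(2), $\ed_3(G) \ge 54 - 24 = 30$.
\end{pf}

The size of these numbers has consequences for splitting fields. Here is one.

\begin{cor}
If $n = 27$, then there is a $G$-torsor over an extension of $k$ such that every
finite field extension which splits it has degree divisible by $27$.
\end{cor}

\begin{pf}
By Theorem \ref{big}, there is a class $\gamma$ over a 3-closed field $F$ with
$\ed(\gamma) = 651$. Suppose that it is split by an extension $L/F$ of degree $m$
not divisible by 27. Then $m$ divides 9. So $L = L_0 \otimes_{F_0} F$ for a
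separable extension $L_0$ of some subfield $F_0$ of transcendence degree at most 9
over $k$. The class $\gamma$ dies in the Weil restriction $R_{L_0/F_0}(G)$, so it
is the coboundary of an $F$-point of the $F_0$-variety $R_{L_0/F_0}(G)/G$. This
variety has dimension $78(m-1)$. Hence $\ed(\gamma) \le 9 + 624 < 651$, which is a
contradiction.
\end{pf}

\section{Brown algebras and groups of type $^2E_6$} \label{brownsec}

We recall some notation from \cite[\S 2]{G}. The split Brown algebra $\B^d$
consists of the matrices
$\left( \begin{smallmatrix} \alpha & j \\ j' & \beta \end{smallmatrix} \right)$
with $\alpha, \beta \in k$ and $j, j' \in J^d$. Its automorphism group is
\[
\widehat{G} := G_0 \rtimes \langle \varpi \rangle .
\]
Here $g \in G_0$ sends $(j,j')$ to $(gj, g^\dagger j')$, where $g^\dagger$ is the
inverse of the adjoint of $g$ for the trace form. The involution $\varpi$
interchanges $\alpha$ with $\beta$ and $j$ with $j'$, so
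$\varpi g \varpi = g^\dagger$. The set $H^1(F, \widehat{G})$ classifies Brown
algebras over $F$.

A quadratic \'etale algebra $\Delta$ defines a cocycle with values in
$\langle \varpi \rangle$, and we denote twisting by it with a superscript $\Delta$.
If $\Delta$ is a field, then $G_0^\Delta$ is the quasi-split simply connected group
of type $^2E_6$ which is split by $\Delta$.

\subsection*{Two subgroups}
Let $S$ be the torus of triples $(\lambda_0, \lambda_1, \lambda_2)$ with product 1.
It embeds in $G_0$, acting by $\lambda_i$ on $\Cay_i$ and by $\lambda_i^{-2}$ on the
diagonal entry opposite to $\Cay_i$. Its centralizer is the Levi subgroup
\[
M := \Spin_8 \cdot S,
\]
which has dimension 30. The intersection of $\Spin_8$ and $S$ is the 2-torsion
subgroup $S[2]$, and this is the center of $\Spin_8$. The element $\varpi$
centralizes $\Spin_8$ and inverts $S$.

Fix a subgroup $\SL(W)$ of $\Spin_8$ belonging to a root, where $\dim W = 2$, and let
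$z$ be its central involution. The centralizer of $z$ in $\Spin_8$ is
\[
L := \bigl( \SL(W) \times \SL(W_0) \times \SL(W_1) \times \SL(W_2) \bigr) / \mu_2,
\]
where the $W_i$ are 2-dimensional and $\mu_2$ is embedded diagonally. As an
$L$-module,
\[
\Cay_i = \Hom(W_i, W) \oplus \Hom(W_{i+1}, W_{i+2}),
\]
with subscripts taken modulo 3. The centralizer of $z$ in $M$ is the
14-dimensional group
\[
C := L \cdot S,
\]
and we set $\widehat{C} := C \rtimes \langle \varpi \rangle$.

\begin{prop} \label{brownsurj}
Let $F$ be $2$-closed. Then $H^1(F, C^\Delta) \to H^1(F, G_0^\Delta)$ is surjective
for every quadratic \'etale $F$-algebra $\Delta$, and
$H^1(F, \widehat{C}) \to H^1(F, \widehat{G})$ is surjective.
\end{prop}

\begin{pf}
The second statement follows from the first by twisting. For the first, fix
$\gamma \in H^1(F, G_0^\Delta)$.

We begin by reducing $\gamma$ to $M^\Delta$, following the idea of \cite[\S 8]{G}. Let
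$P$ be the parabolic subgroup of $G_0$ defined by a general cocharacter of $S$. It
has Levi subgroup $M$. Since $\varpi$ inverts $S$, the parabolic $P^\dagger$ is
opposite to $P$. So when $G_0^\Delta$ acts on $X := R_{\Delta/F}(G_0/P)$, the base
point has stabilizer $M^\Delta$. Its orbit has dimension $78 - 30 = 48 = \dim X$, so it
is open and dense.

Over each field factor of $\Delta$, the twist of $G_0^\Delta$ by $\gamma$ is of inner
type with trivial Tits algebras. So it is $\Inv(J)$ for an Albert algebra $J$
\cite[\S 1]{G}. Because there are no cubic field extensions, $J$ is reduced. Thus
$\Inv(J)$ contains a split torus like $S$, and therefore a parabolic subgroup of the
same type as $P$. It follows that the twist of $X$ by $\gamma$ contains an affine
space as a dense open subset. As $F$ is infinite, the twist of the open orbit
$G_0^\Delta/M^\Delta$ has an $F$-point. So $\gamma$ comes from $M^\Delta$.

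Now let $U_1$ be the subspace of $\B^d$ where $\alpha = \beta = 0$ and
$j, j' \in \Cay_0 \oplus \Cay_1$. It is stable under $M$ and $\varpi$, so $U_1^\Delta$ is
a representation of $M^\Delta$. As a $\Spin_8$-module, $U_1$ is
$\Cay_0^{\oplus 2} \oplus \Cay_1^{\oplus 2}$. Over $\kb$, the stabilizer of two general
vectors of $\Cay_0$ is $\Spin_6 \cong \SL_4$. This group acts on $\Cay_1$ as on the sum
of the standard representation and its dual. The stabilizer in $\SL_4$ of two
general vectors and two general linear forms is an $\SL_2$ belonging to a root. So
the generic stabilizer of $\Spin_8$ in $U_1$ is $\SL(W)$. Now apply Lemma
\ref{reduce} to $M^\Delta$, its normal subgroup $\Spin_8$, and
$Y = \langle z \rangle$. It shows that $H^1(F, C^\Delta) \to H^1(F, M^\Delta)$ is
surjective.
\end{pf}

\begin{lem} \label{free24}
The $(-1)$-eigenspace $U_2$ of $z$ in $\B^d$ is a generically free representation of
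$\widehat{C}$ of dimension $24$.
\end{lem}

\begin{pf}
An element of $U_2$ is a family $(x_i, x'_i)$, for $i = 0,1,2$, with
$x_i, x'_i \in \Hom(W_i,W)$. The element $\varpi$ interchanges $x_i$ and $x'_i$. An
element $(g, g_0, g_1, g_2, \lambda)$ of $\widetilde{C} := \SL_2^4 \times S$ acts by
\[
(x_i, x'_i) \mapsto
\bigl( \lambda_i \, g x_i g_i^{-1},\ \lambda_i^{-1} g x'_i g_i^{-1} \bigr).
\]
Consider a point such that all six maps are invertible, the three elements
$x_i (x'_i)^{-1}$ generate $\mathrm{End}(W)$, and
$\prod_i \det x_i \ne \prod_i \det x'_i$. Such points form a dense open set.

The two products of determinants are invariant under $C$ and are interchanged by
$\varpi$. So the stabilizer of our point lies in $C$. Suppose that an element of
$\widetilde{C}$ fixes the point. Taking determinants gives $\lambda_i^2 = 1$. Then $g$
commutes with each $x_i (x'_i)^{-1}$, so $g \in \mu_2$, and finally
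$g_i = \lambda_i g$. Thus the stabilizer in $\widetilde{C}$ has order at most 8. But
the kernel of $\widetilde{C} \to C$ has order $2 \cdot 4 = 8$, so the stabilizer in $C$
is trivial.
\end{pf}

\begin{thm} \label{ten}
Every simply connected group of type $^2E_6$ has essential $2$-dimension $10$. So does
the automorphism group $\widehat{G}$ of the split Brown algebra.
\end{thm}

\begin{pf}
We may assume that $k$ is 2-closed. Then a group of order 3 has trivial $H^2$. So by
\ref{facts}(4), it suffices to treat $\widehat{G}$ and $G_0^\Delta$, where $\Delta$ is a
quadratic field extension of $k$. For both of them, Proposition \ref{brownsurj} and
Lemma \ref{free24} give $\ed_2 \le 24 - 14 = 10$.

For the lower bound, let $D \cong \mu_2^3$ be the center of $L$. It is generated by
$S[2]$ and $z$. We claim that its centralizer in $G_0$ is $C$. It is enough to show
that the centralizer of $S[2]$ is $M$. As a $\Spin_8$-module, the quotient of the
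Lie algebra of $G_0$ by that of $M$ consists of two copies of each $\Cay_i$. So $M$ is
the identity component of the centralizer. An element of the centralizer therefore
normalizes $\Spin_8$. It acts trivially on the center of $\Spin_8$, hence by an inner
automorphism, so we may assume that it centralizes $\Spin_8$. It then preserves the
diagonal and acts by a scalar on each $\Cay_i$. The formula for the norm shows that
it lies in $S$. This proves the claim. Since $\varpi$ centralizes $D$, the
centralizers of $D$ in $G_0^\Delta$ and $\widehat{G}$ are $C^\Delta$ and $\widehat{C}$.

The characters of $D$ correspond to the subsets $I$ of even size of the four factors
of $L$. Let $U$ be a representation of $C^\Delta$ or $\widehat{C}$ over $k$ on which $D$
acts by a nontrivial character $I$. Decompose $U \otimes_k k_s$ into weight spaces
$U_\nu$ for $S$. Each $U_\nu$ is an $L$-module, and the Weyl group of the factors in $I$
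acts freely on its weights. So $2^{|I|}$ divides $\dim U_\nu$. If $|I| = 4$, then 16
divides $\dim U$. If $|I| = 2$, then the character is nontrivial on $S[2]$, so
$U_0 = 0$. The Galois group (for $C^\Delta$) or the element $\varpi$ (for $\widehat{C}$)
interchanges $U_\nu$ and $U_{-\nu}$. So 8 divides $\dim U$. Thus $R(C^\Delta, D)$ and
$R(\widehat{C}, D)$ are at least 24.

To produce an anisotropic torsor, let $F$ be a 2-closure of $k(s,t)$. Twist by the
quaternion algebra $(s,t)_F$, using the diagonal copy of $\PGL_2$ in $L$. The twist of
$L$ is anisotropic, and so is $S^\Delta$, since $\Delta \otimes_k F$ is a field. This
handles $C^\Delta$. For $\widehat{C}$, we first adjoin one more variable to $k$ in order
to have a quadratic field extension, and then do the same. Theorem \ref{lower}(2)
now gives $\ed_2 \ge 24 - 14 = 10$.
\end{pf}

\section{Groups of type $E_7$} \label{e7sec}

In this section $G_0$ is the split simply connected group of type $E_7$ and
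$Z \cong \mu_2$ is its center. Fix seven mutually orthogonal roots
$\beta_1, \ldots, \beta_7$. They define a subgroup $C_0$ of dimension 21, which is a
quotient of $\SL_2^7$. Let $D$ be the center of $C_0$. It is a quotient of $\mu_2^7$, so
its characters correspond to certain subsets $I$ of $\{1, \ldots, 7\}$.

\begin{lem} \label{code}
\begin{enumerate}
\item $D \cong \mu_2^4$. A nontrivial character $I$ of $D$ has $|I| = 4$ if it is trivial
on $Z$, and has $|I| = 3$ or $7$ otherwise.
\item The centralizer of $D$ in $G_0$ is $C_0$.
\item $C_0$ has an anisotropic torsor over a $2$-closed extension of $\kb$.
\end{enumerate}
\end{lem}

\begin{pf}
(1): Give the roots squared length 2. Comparing discriminants, the lattice spanned by
the $\beta_i$ has index 8 in the root lattice and index 16 in the weight lattice. So
$D \cong \mu_2^4$. The character $I$ is represented by the weight
$\frac12 \sum_{i \in I} \beta_i$, whose squared length is $|I|/2$. The squared length of a
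weight is congruent modulo $2\Z$ to 0 if the weight is in the root lattice, and to
$3/2$ otherwise. This gives the claim.

(2): The only roots which vanish on $D$ are the $\pm\beta_i$, so $C_0$ is the identity
component of the centralizer. The characters which are trivial on $Z$ form a
3-dimensional binary code of length 7 whose nonzero words all have weight 4. Its
seven coordinates are therefore the seven distinct nonzero linear forms on it. So an
element which centralizes $D$ normalizes each factor of $C_0$. It acts on $C_0$ by an
inner automorphism. As $C_0$ contains a maximal torus, the element lies in $C_0$.

(3): Let $\mu \cong \mu_2^3$ be the kernel of $\mu_2^7 \to D$. It projects onto each of the
seven factors, because no character of $D$ has $|I| = 1$. Let $F$ be a 2-closure of
$\kb(s,t_1,t_2,t_3)$, and consider the class in $H^2(F,\mu)$ whose components are the
quaternion algebras $(s,t_j)_F$. The components of its image in $H^2(F, \mu_2^7)$ are
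quaternion algebras $(s,t)_F$, with $t$ a nonempty product of distinct $t_j$. These seven
algebras are division algebras, so they define an anisotropic $\PGL_2^7$-torsor. Its
class in $H^2(F,D)$ is zero by construction, so it lifts to $C_0$.
\end{pf}

\begin{thm} \label{e7thm}
Let $G$ be a simply connected group of type $E_7$ whose Tits algebra has index
$n \ge 2$. Then $\ed_2(G) = 8n + 27$.
\end{thm}

\begin{pf}
Let $A$ be the Tits algebra of $G$.

($\le$): Let $F$ be 2-closed and let $\gamma \in H^1(F,G)$. The split adjoint group of
type $E_7$ has essential 2-dimension 27 by \cite[Thm.~1.1]{GOY}, hence so does $G/Z$. So
the image of $\gamma$ in $H^1(F,G/Z)$ descends to a torsor over a subfield $F_0$ of
transcendence degree at most 27. The lifts of this torsor to $G$ form a $\mu_2$-gerbe
over $F_0$. Its Brauer class is the difference of $A$ and the Tits algebra of the twisted
group, so its index divides $8n$. The essential dimension of a $\mu_2$-gerbe is equal to
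its index \cite[\S\S 4, 5]{BRV2}. Therefore $\gamma$ descends to a field of transcendence
degree at most $8n$ over $F_0$.

($\ge$): We first enlarge $k$ so that a form of $C_0$ becomes available, taking care not
to change $n$. Let $\xi$ be a generic $C_0/Z$-torsor. It is defined over the function field
$k_1$ of a smooth variety with a rational point, so $A$ still has index $n$ over $k_1$. Let
$A_1$ be the image of $\xi$ in $H^2(k_1,Z)$. A representation of $C_0$ on which $D$ acts by
$I$ has dimension divisible by $2^{|I|}$. So by Lemma \ref{code}(1), every representation
on which $Z$ acts by $-1$ has dimension divisible by 8. Hence 8 divides $\ind A_1$.

Let $k'$ be the function field of the Severi--Brauer variety of $A \otimes A_1$ over $k_1$.
Both algebras have exponent 2, so the index reduction formula of Schofield and Van den
Bergh \cite{SvdB} gives
\[
\ind (A \otimes_k k') = \gcd (n, \ind A_1) = n.
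\]
Over $k'$, the classes of $A$ and $A_1$ agree. By \ref{facts}(1) and (4), we may replace
$k$ by $k'$ and $G$ by the twist of $G_0$ by $\xi$.

Now $G$ contains the twist $C$ of $C_0$, and $C$ is the centralizer of $D \cong \mu_2^4$.
If $I$ is a nontrivial character of $D$ which is trivial on $Z$, then 16 divides $d(I)$.
If $I$ is nontrivial on $Z$, then $8n$ divides $d(I)$ by Lemma \ref{tits}. Every basis of the
character group contains a character of the second kind, and $8n \ge 16$. So
$R(C,D) \ge 8n + 48$. By Lemma \ref{code}(3) and Theorem \ref{lower}(2),
\[
\ed_2(G) \ge 8n + 48 - 21 = 8n + 27.
\]
\end{pf}

\section{The remaining entries}

It only remains to compare with the split groups, for which we use the values listed in
\cite[Table 2]{GOY}. The pair $(\ed_2, \ed_3)$ is $(3,4)$ for simply connected $E_6$ and
$(3,12)$ for adjoint $E_6$. It is $(11,3)$ for simply connected $E_7$ and $(27,3)$ for
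adjoint $E_7$.

\begin{thm}
The table in the introduction gives $\ed_2$ and $\ed_3$ for every simply connected group of
type $E_6$ or $E_7$. For an adjoint group, the pair $(\ed_2, \ed_3)$ is $(3,12)$ for type
$^1E_6$, is $(10,12)$ for type $^2E_6$, and is $(27,3)$ for type $E_7$.
\end{thm}

\begin{pf}
We use \ref{facts}(1) and (4) throughout. Over a 2-closure of $k$, the Tits algebra of a
simply connected group of type $^1E_6$ splits, so $\ed_2 = 3$. Over a 3-closure, the Tits
algebra of a simply connected group of type $E_7$ splits, so $\ed_3 = 3$. Also over a
3-closure, a group of type $^2E_6$ becomes inner and its Tits algebra keeps its index. So its
$\ed_3$ is given by the split case and by Theorems \ref{big} and \ref{thirty}. The other
entries are Theorems \ref{ten} and \ref{e7thm}.

An adjoint group of inner type is a twist of the split adjoint group by one of its own
torsors. This covers every adjoint case except for $\ed_2$ in type $^2E_6$. That one follows
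from Theorem \ref{ten}, since the simply connected cover has degree 3.
\end{pf}

\begin{rmk}
For the groups in Theorems \ref{big} and \ref{thirty}, the constructions behind our upper
bounds work over every field, and that is why we obtain $\ed$ as well as $\ed_3$. In
contrast, Proposition \ref{brownsurj} needs an Albert algebra to be reduced, which may cost
a cubic extension. We do not know whether ten parameters suffice to define every Brown
algebra over its own base field.
\end{rmk}

\end{document}
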